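\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amssymb,amsmath}
\newcommand{\MF}{\,\mathrm{MeV/fm^3}}

\begin{document}

\title{When axions stabilize hybrid stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies of the Nambu--Jona-Lasinio model find that an axion angle $\theta=\pi$, imposed on the quark core, advances deconfinement and stabilizes massive hybrid stars. We let the axion relax and treat the problem analytically, for any vector repulsion. We prove that the mean-field thermodynamic potential increases on $0\le\theta\le\pi$ at every chemical potential. The standard QCD axion therefore does not condense in the core and cannot advance the transition, for any hadronic model. The reported shift comes from an omitted vacuum energy. A slightly lighter axion does condense. Between $3.5$ and $10$ times saturation density, $\theta\neq0$ if its squared mass is at most $0.93$ of the QCD value, and $\theta=\pi$ exactly if it is at most $0.86$ of that value. For the latter axions we derive an exact equation for the dependence of the stability criterion on the axion mass. It contains a condition on the sound speeds that decides whether a lighter axion stabilizes or destabilizes the star.
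\end{abstract}

\maketitle

Pulsar timing, gravitational waves and X-ray pulse profiles require an equation of state (EoS) that supports two solar masses while keeping neutron stars fairly small~\cite{Fonseca,LIGO,NICER}. A quark core is hard to reconcile with these data. Vector repulsion makes quark matter stiff enough, but it also delays and strengthens the deconfinement transition, and the star then tends to collapse as soon as quarks appear~\cite{AHP}.

Lopes, Farias, Dexheimer, Bandyopadhyay and Ramos~\cite{Lopes} proposed that the axion~\cite{PQ} removes this difficulty. In the three-flavor Nambu--Jona-Lasinio (NJL) model they compared the angles $\theta\equiv a/f_a=0$ and $\pi$ for two hadronic EoSs and several vector couplings. At $\theta=\pi$ they found an earlier, weaker transition and stable hybrid stars above $2M_\odot$. Later work added mixed phases, oscillation modes and other hadronic models~\cite{Liu25,KM,Liu26}, and considered quark stars~\cite{Chu,Islam}. All of it is numerical and takes $\theta$ as an input. References~\cite{Lopes,KM} explicitly measure the pressure from the vacuum at the same $\theta$. For two flavors, Ref.~\cite{iso} noticed that this subtraction controls the $\theta$ dependence of the pressure at high density. The axion potential in two-flavor quark matter was computed numerically in Ref.~\cite{Zhang}.

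A separate line of work treats the axion as a dynamical field in nucleonic matter. Hook and Huang~\cite{HH} showed that matter can source an axion whose squared mass is a fraction $\zeta<1$ of the QCD value. The resulting stars were studied in Refs.~\cite{Balkin23,Kumamoto}. Condensation below saturation density is expected for $\zeta\lesssim0.4$, and observations exclude a range extending up to $\zeta\simeq0.2$. For $\zeta$ near one the threshold lies where nuclear theory is no longer reliable~\cite{Kumamoto}.

We apply this dynamical treatment to the model of Ref.~\cite{Lopes} and obtain three results.
(i) The QCD axion stays at $\theta=0$ in quark matter, so it cannot produce the proposed effect.
(ii) For $\zeta\le0.86$ the equilibrium angle of a dense quark core is exactly $\pi$.
(iii) For such cores, Eq.~(\ref{flow}) below determines how stability depends on $\zeta$, for any hadronic EoS and vector coupling.
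No numerical solution is used. The constants we quote are bounds obtained by evaluating elementary functions.

The quark Lagrangian is~\cite{Lopes}
\begin{align}
\mathcal L={}&\bar\psi(i\gamma^\mu\partial_\mu-\hat m)\psi-G_V(\bar\psi\gamma^\mu\psi)^2\nonumber\\
&+G_s\sum_{b=0}^8\left[(\bar\psi\lambda^b\psi)^2+(\bar\psi i\gamma_5\lambda^b\psi)^2\right]\nonumber\\
&-K\left\{e^{i\theta}\det[\bar\psi(1+\gamma_5)\psi]+\mathrm{H.c.}\right\},
\end{align}
with $G_s,K>0$, $G_V\ge0$ and current masses $m_j>0$, $j=u,d,s$. As in Ref.~\cite{Lopes}, we use the mean-field approximation with homogeneous, flavor-diagonal condensates. We combine the scalar and pseudoscalar ones into $\phi_j=\sigma_j+i\eta_j$ and write $\rho_j=|\phi_j|$.

The matter is cold, neutral and in $\beta$ equilibrium with massless electrons. The quark densities are $n_j=k_j^3/\pi^2$, with Fermi momenta $k_j$ below the cutoff $\Lambda$. At baryon density $n_B$, neutrality reads
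\begin{equation}
n_u=n_B+n_e,\qquad n_d+n_s=2n_B-n_e ,
\label{neutral}
\end{equation}
where $n_e\ge0$.

To compare different solutions of the gap equations we use the mean-field energy density
\begin{align}
\mathcal E={}&\sum_j\left[T(\rho_j,n_j)-2G_s\rho_j^2-m_j\,\mathrm{Re}\,\phi_j\right]\nonumber\\
&-2K\,\mathrm{Re}\big(e^{i\theta}\phi_u\phi_d\phi_s\big)+9G_Vn_B^2+\mathcal E_e .
\label{E}
\end{align}
Here $\mathcal E_e$ is the electron energy, and the kinetic term is
\begin{equation}
T(\rho,n_j)=\sup_{M\ge0}\Big[M\rho-\frac{3}{\pi^2}\!\int_{k_j}^\Lambda\! dk\,k^2\sqrt{k^2+M^2}\Big].
\label{T}
\end{equation}
The maximizer is the constituent mass $M_j=\partial T/\partial\rho_j$, which obeys
\begin{equation}
\rho_j=F_j(M_j),\quad F_j(M)=\frac{3}{\pi^2}\int_{k_j}^\Lambda\frac{M k^2\,dk}{\sqrt{k^2+M^2}} .
\label{F}
\end{equation}
The function $F_j$ is increasing and concave, and $\partial T/\partial n_j$ is the Fermi energy $E_j=(k_j^2+M_j^2)^{1/2}$. The phase of $\phi_j$ enters $\mathcal E$ only through $-\mathrm{Re}(h_j^*\phi_j)$, where
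\begin{equation}
h_j=m_j+2Ke^{-i\theta}\phi_k^*\phi_l^*
\end{equation}
and $k,l$ are the other two flavors. At a minimum $\phi_j$ is therefore parallel to $h_j$, and
\begin{equation}
M_j=4G_s\rho_j+|h_j| .
\label{gap}
\end{equation}
These are the gap equations of Ref.~\cite{Lopes}. Inserting them in $\mathcal E-\mu n_B$, with $\mu$ the baryon chemical potential, gives the thermodynamic potential of that paper plus the electron term. We define
\begin{equation}
\Omega(\theta,\mu)=\min\,(\mathcal E-\mu n_B),
\end{equation}
the minimum being over condensates and neutral compositions. It is even and $2\pi$-periodic in $\theta$, so we take $0\le\theta\le\pi$.

The strong interaction contributes to the axion potential the amounts
\begin{equation}
W(\theta,\mu)=\Omega(\theta,\mu)-\Omega(0,\mu),\quad V(\theta)=W(\theta,0)
\end{equation}
in matter and in vacuum. We write $V_\pi=V(\pi)$. Let $U(\theta)$ be the full vacuum potential, with $U(0)=0$. The QCD axion has $U=V$, and the light axion of Refs.~\cite{HH,Kumamoto} has $U=\zeta V$. Measured from the vacuum outside the star, the pressure of the quark phase is
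\begin{equation}
p_Q(\theta,\mu)=p_Q^0(\mu)-W(\theta,\mu)+V(\theta)-U(\theta),
\label{pQ}
\end{equation}
where $p_Q^0=\Omega(0,0)-\Omega(0,\mu)$ is the pressure without axions. The subtraction of Ref.~\cite{Lopes}, $p_Q=\Omega(\theta,0)-\Omega(\theta,\mu)$, amounts to setting $U=0$.

We leave the hadronic model unspecified. Its pressure has the same form,
\begin{equation}
p_H(\theta,\mu)=p_H^0(\mu)-W_H(\theta,\mu)+V(\theta)-U(\theta),
\label{pH}
\end{equation}
with $W_H(0,\mu)=0$. In a static star the axion obeys
\begin{equation}
f_a^2\nabla^2\theta=-\partial_\theta p,
\label{KG}
\end{equation}
where $p$ is the pressure of the phase present and $\nabla^2$ is the static part of the covariant wave operator. The length $f_a/\sqrt{V_\pi}$ is of order a centimeter for $f_a=10^{12}$~GeV. We work in the limit of negligible gradients unless stated otherwise. Each phase then takes the angle that maximizes its pressure, the phases coexist at equal $p$ and $\mu$, and the star obeys the Tolman--Oppenheimer--Volkoff equations~\cite{Balkin23}.

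At the transition, $\mu=\mu_c$ and $p=p_c$, let $n_{H,Q}$, $\varepsilon_{H,Q}$ and $c_{H,Q}$ be the baryon densities, energy densities and sound speeds of the two phases. We assume $\Delta n=n_Q-n_H>0$ over the range of $\mu$ considered. Seidov's criterion~\cite{Seidov,AHP} applies to a star that is stable up to the onset of quarks, with rapid phase conversion. A small quark core is stable if $\varepsilon_Q-\varepsilon_H<(\varepsilon_H+3p_c)/2$, that is, if
\begin{equation}
\Gamma\equiv\frac{\varepsilon_Q}{\mu_c n_H}<\frac32 ,
\label{Seidov}
\end{equation}
and unstable if $\Gamma>3/2$.

For explicit constants we use the parameters of Refs.~\cite{Lopes,HK}: $\Lambda=631.4$~MeV, $G_s\Lambda^2=1.835$, $K\Lambda^5=9.29$, $m_u=m_d=m=5.5$~MeV, $m_s=135.7$~MeV, and saturation density $n_0=0.15$~fm$^{-3}$. Numbers without units are in units $\Lambda=1$. Then $4G_s=7.34$, $2K=18.58$, $m=0.008711$, $m_s=0.21492$ and $\pi^2n_0=0.04519$, while $\Lambda^4=20685\MF$. The coupling $G_V$ remains arbitrary.

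We begin with result (i), which does not depend on these values. It rests on the following statement, a finite-density counterpart in this model of the Vafa--Witten inequality~\cite{VW}:
\begin{equation}
W(\theta',\mu)<W(\theta,\mu)\quad\text{for } 0\le\theta'<\theta\le\pi .
\label{mono}
\end{equation}
To prove it, write $\phi_j=\rho_je^{-i\beta_j}$ and introduce a fourth angle $\beta_0=\theta-\sum_j\beta_j$ modulo $2\pi$, with all four in $(-\pi,\pi]$. Then
\begin{gather}
\mathcal E=\mathcal E_0(\rho,n)+\sum_{i=0,u,d,s}w_i(1-\cos\beta_i),\label{split}\\
w_j=m_j\rho_j,\qquad w_0=2K\rho_u\rho_d\rho_s ,\nonumber
\end{gather}
where $\mathcal E_0$ contains no angle. The constraint implies $L\equiv\sum_i|\beta_i|\ge\theta$. Take a minimizer at $\theta$ and replace each $\beta_i$ by $|\beta_i|\theta'/L$, keeping moduli and densities fixed. This is an allowed state at $\theta'$, and no term of Eq.~(\ref{split}) has increased. Hence $W$ is nondecreasing.

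For $\theta<\pi$ no condensate vanishes at a minimum. Indeed, if $\phi_j=0$, the other two are real and nonnegative, so $h_j\ne0$. Since $T(\rho,n_j)-T(0,n_j)=O(\rho^2)$, a small $\phi_j$ along $h_j$ would lower the energy. Thus all $w_i>0$, and the replacement above lowers the energy strictly. This proves Eq.~(\ref{mono}) for $\theta<\pi$, and the case $\theta=\pi$ follows by monotonicity.

Taking $\theta'=\theta$ also shows that a minimizer has $L=\theta$. For $0<\theta<\pi$ it therefore satisfies
\begin{equation}
\beta_i\ge0,\qquad \sum_i\beta_i=\theta,\qquad w_i\sin\beta_i=\tau ,
\label{torque}
\end{equation}
with a common value $\tau=\partial\mathcal E/\partial\theta$. Relations of this form are familiar from the chiral Lagrangian in vacuum~\cite{WDV}. The minimized energy is Lipschitz in $\theta$, and its derivative equals $\tau$ wherever it exists. All these statements hold at fixed densities as well as at fixed $\mu$.

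Now let $U\ge V$, which includes the QCD axion. By Eqs.~(\ref{pQ}) and (\ref{mono}), the quark pressure is largest at $\theta=0$, where it equals $p_Q^0$. The optimized hadronic pressure is at least $p_H^0$, whatever $W_H$ may be. Quarks are thus favored only where they were already favored without axions, and they have the same EoS. Neither $\mu_c$ nor $p_c$ can decrease. Forcing $\theta=\pi$ on the core alone delays the transition, the opposite of the effect in Ref.~\cite{Lopes}.

For $U=V$, quark matter with $\theta\ne0$ is not even metastable. Once $\theta$ can vary, the four angles in Eq.~(\ref{split}) are independent, and a local minimum with all $w_i>0$ has all $\beta_i=0$. If instead some $\phi_j=0$, an arbitrarily small change of $\theta$ costs nothing and makes $h_j\ne0$, after which the energy can be lowered.

Gradients do not change the conclusion if $W_H$ also increases with $|\theta|$. Consider a static profile with $|\theta|\le\pi$ that decays at infinity. Following Bekenstein~\cite{Bek}, multiply Eq.~(\ref{KG}) by $\theta$ and integrate:
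\begin{equation}
f_a^2\!\int\! d^3x\sqrt{-g}\,|\nabla\theta|^2=\!\int\! d^3x\sqrt{-g}\,\theta\,\partial_\theta p\le0 .
\end{equation}
The QCD axion then vanishes throughout the star, for every $f_a$.

We turn to result (ii). Call quark matter \emph{dense} if $3.5n_0\le n_B\le10n_0$. We will show that, for $0<\theta<\pi$,
\begin{gather}
V'(\theta)>4.6\sin\theta\MF,\label{Vslope}\\
19\MF<V_\pi<22\MF,\label{Vpi}
\end{gather}
whereas, with the densities frozen at those of any dense equilibrium state whose angle is less than $\pi$,
\begin{equation}
0<\tau(\theta)<0.62\sin\theta\MF .
\label{Wslope}
\end{equation}

The first step is a bound on the condensates that holds at all angles and densities. We have $F_j\le F_0$, where
\begin{equation}
F_0(M)=\frac{3M}{2\pi^2}\Big[\sqrt{1+M^2}-M^2\,\mathrm{arsinh}\frac1M\Big].
\end{equation}
The values needed are listed in Table~\ref{tab}. By Eqs.~(\ref{F}) and (\ref{gap}), $x=\max_j\rho_j$ obeys $x\le F_0(m_s+7.34x+18.58x^2)$. Starting from $x\le1/\pi^2$, three iterations give $x<0.0847$, $0.0802$ and $0.079$. Hence $2K\rho_s<1.47$, and $x=\max(\rho_u,\rho_d)$ obeys $x\le F_0(m+8.81x)$. This inequality holds at $x=0$ and fails at $x=0.061$, so by concavity it fails beyond. Thus
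\begin{equation}
\rho_{u,d}<0.061,\quad M_{u,d}<0.547,\quad 2K\rho_s<1.47 .
\label{apriori}
\end{equation}
It follows that $|h_d|<0.1$ and $|h_s-m_s|<0.0692$. In particular, $|h_s|>0.145$ and $\cos\beta_s>0.9$.

\begin{table}[b]
\caption{Values of the elementary function $F_0$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
$M$&0.22&0.467&0.547&0.736&0.93&0.97&1.15\\
$100F_0$&3.064&5.504&6.083&7.140&7.889&8.012&8.466
\end{tabular}
\end{ruledtabular}
\end{table}

In vacuum, the concavity of $F_0$ also gives lower bounds for every $\theta<\pi$. From $\rho_j>0$ and $\rho_j\ge F_0(7.34\rho_j)$ we get $\rho_j>0.03$. Then $w_0$ and $w_s$ both exceed $w_u$ and $w_d$. A larger weight cannot carry a larger angle, since exchanging the two angles would lower Eq.~(\ref{split}). Hence $\beta_0+\beta_s\le\pi/2$, and
\begin{equation}
|h_s|=\big|m_s+2K\rho_u\rho_de^{-i(\beta_0+\beta_s)}\big|\ge m_s .
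\end{equation}
So $\rho_s\ge F_0(m_s+7.34\rho_s)$, which requires $\rho_s>0.071$. Next, $x=\min(\rho_u,\rho_d)$ obeys $x\ge F_0(8.659x-m)$. This fails at $x=0.03$ and at $x=0.055$, and hence in between, so $x>0.055$. In MeV/fm$^3$, the vacuum weights therefore satisfy
\begin{equation}
w_{u,d}>9.9,\qquad w_0>82.5,\qquad w_s>315 .
\label{weights}
\end{equation}
Equation~(\ref{torque}) gives $\sin\theta\le\sum_i\sin\beta_i=\tau\sum_iw_i^{-1}$, and Eq.~(\ref{Vslope}) follows.

To bound $V_\pi$ from below, take a limit of these minimizers as $\theta\to\pi$. Setting its angles to zero gives a trial state at $\theta=0$, so $V_\pi\ge\sum_iw_i(1-\cos\beta_i)$. Put $t=\sin[(\beta_0+\beta_s)/2]$. The $u$ and $d$ terms add up to at least $2w(1-t)$, with $w=9.9\MF$. By the Cauchy--Schwarz inequality the other two add up to at least $2w't^2$, with $w'=65\MF<(w_0^{-1}+w_s^{-1})^{-1}$. Minimizing over $t$ gives
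\begin{equation}
V_\pi\ge2w-\frac{w^2}{2w'}>19\MF .
\end{equation}
Reversing the sign of $\phi_u$ in the $\theta=0$ vacuum gives a trial state at $\theta=\pi$. Hence $V_\pi\le2m\rho_u<22\MF$, which completes Eq.~(\ref{Vpi}).

In matter we write the gap equations as $D_j\phi_j=h_j$, with $D_j=M_j/\rho_j-4G_s$. Dropping $M$ from the square root in Eq.~(\ref{F}) shows that
\begin{equation}
D_j\ge\bar D(n_j)\equiv\frac{2\pi^2}{3(1-k_j^2)}-4G_s .
\end{equation}
The function $\bar D$ is increasing. It exceeds $1.88$, $1.95$ and $3.1$ at $3.4n_0$, $3.5n_0$ and $5n_0$, respectively. For the strange quark we will also use
\begin{equation}
\rho_s\ge\frac{1-k_s^3}{\pi^2}\,\frac{M_s}{\sqrt{1+M_s^2}} .
\label{rhos}
\end{equation}

We claim that a dense equilibrium state with $\theta<\pi$ has
\begin{equation}
n_u\ge3.5n_0,\qquad n_d\ge5n_0,\qquad n_s\le10n_0 .
\label{comp}
\end{equation}
The first bound follows from Eq.~(\ref{neutral}). For the third, exchange $(\rho_d,n_d)$ with $(\rho_s,n_s)$ at fixed angles. This changes $\mathcal E$ by $(m_s\cos\beta_s-m\cos\beta_d)(\rho_s-\rho_d)$, so $\rho_s\ge\rho_d$ at a minimum. Equation~(\ref{gap}) then gives $M_s>M_d$. When strange quarks are present, $\beta$ equilibrium requires $E_s\le E_d$. Hence $n_s\le n_d$, and $n_s\le n_B$.

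For the second bound, suppose that $n_d<5n_0$, so that $k_d<0.61$. Since $k_u>0.54$ and $M_d<0.547$, any electrons have Fermi energy at most $E_d-E_u<0.28$, and $n_e<0.2n_0$. Equation~(\ref{neutral}) then gives $n_d>3.4n_0$ and $n_s>1.8n_0$, so $k_s>0.43$. Now $D_{u,d}>1.88$, which implies $\rho_{u,d}\le m/(1.88-1.47)<0.022$. It follows that $M_d<0.21$, $|h_s|>0.205$ and
\begin{equation}
k_s^2+M_s^2\le E_d^2<0.42 .
\label{contra}
\end{equation}
Insert Eq.~(\ref{rhos}) in $M_s>0.205+7.34\rho_s$. With $k_s<0.61$ this gives $M_s>0.43$, so Eq.~(\ref{contra}) forces $k_s<0.485$. With this improved bound it gives $M_s>0.49$. Together with $k_s>0.43$, that contradicts Eq.~(\ref{contra}) and proves Eq.~(\ref{comp}).

Now freeze the densities at values satisfying Eq.~(\ref{comp}), and minimize over the condensates at any $0<\theta<\pi$. With $z=2K\rho_se^{-i(\theta-\beta_s)}$, the light gap equations read
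\begin{equation}
D_u\phi_u=m_u+z\phi_d^*,\qquad D_d\phi_d=m_d+z\phi_u^* .
\end{equation}
Eliminating $\phi_d$ and using $\tau=-m_u\,\mathrm{Im}\,\phi_u$, we obtain the exact relation
\begin{equation}
\tau=A\sin(\theta-\beta_s),\qquad A=\frac{m_um_d|z|}{D_uD_d-|z|^2}.
\label{A}
\end{equation}
The factor $m_um_d$ is the one expected when chiral symmetry is restored~\cite{KY}. Since $D_uD_d>6$ and $|z|<1.47$, we have $A<0.602\MF$. Equation~(\ref{rhos}) with $M_s>0.145$ gives $w_s>35\MF$. Finally, $\sin(\theta-\beta_s)\le\sin\theta+\tau/w_s$, so
\begin{equation}
\tau\le\frac{A\sin\theta}{1-A/w_s},
\end{equation}
which proves Eq.~(\ref{Wslope}).

Result (ii) now follows. Let $U=\zeta V$ with $\zeta<1$, and suppose that the ground state of dense quark matter has $\theta<\pi$. Freeze its densities and increase the angle. The total energy $\mathcal E-(1-\zeta)V$ changes at the rate
\begin{equation}
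\tau-(1-\zeta)V'<\big[0.62-4.6(1-\zeta)\big]\sin\theta
\end{equation}
in MeV/fm$^3$. For $\zeta\le0.86$ this is negative all the way to $\pi$, a contradiction. Similarly, going from $0$ to $\pi$ changes the energy by less than $[1.24-19(1-\zeta)]\MF$. Together with result (i), this shows that in dense quark matter, for every $G_V$,
\begin{equation}
\begin{aligned}
\theta&=0 &&\text{if }\zeta\ge1,\\
\theta&\neq0 &&\text{if }\zeta\le0.93,\\
\theta&=\pi &&\text{if }\zeta\le0.86 .
\end{aligned}
\label{phases}
\end{equation}
The undecided interval shrinks with density. If $n_u,n_d\ge6n_0$, then $D_uD_d>15.85$ and the constant $0.62$ becomes $0.17$. The last two thresholds then rise to $0.98$ and $0.96$.

The same bounds explain the earlier numerical results. For $U=0$ and an imposed angle, they give $\partial_\theta p_Q>3.9\sin\theta\MF$ in dense matter. With the hadronic EoS held fixed, $\mu_c$, $p_c$ and $n_H$ therefore decrease monotonically with $\theta$, as long as the core is dense. This holds for every hadronic model and every $G_V$. Moreover, at any $\mu$ where axion-free matter is dense, using its composition as a trial state gives
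\begin{equation}
0<W(\pi,\mu)<1.24\MF .
\label{Wpi}
\end{equation}
The pressure gain $V_\pi-W$ of Ref.~\cite{Lopes} thus lies between $17.7$ and $22\MF$. It is the omitted vacuum energy, reduced by a medium correction of less than $7\%$. This accounts for the nearly unchanged sound speed seen in Refs.~\cite{Lopes,Liu26}.

We come to result (iii). Let the core be at $\theta=\pi$, let $\theta_H$ be the angle chosen by the hadronic phase at the transition, and put $y=p_c/(\mu_cn_H)$. Wherever the two phases vary smoothly,
\begin{gather}
\frac{d\mu_c}{d\zeta}=\frac{V_\pi-V(\theta_H)}{\Delta n}\ge0,\label{muflow}\\
\mu_cn_H\frac{d\Gamma}{d\zeta}=n_HS\,\frac{d\mu_c}{d\zeta}+V(\theta_H)-\Gamma\mu_c\frac{\partial n_H}{\partial\zeta}\Big|_\mu ,\label{flow}
\end{gather}
where
\begin{equation}
S=\Gamma\Big(\frac1{c_Q^2}-\frac1{c_H^2}\Big)+y\Big(1+\frac1{c_Q^2}\Big)-1 .
\label{S}
\end{equation}
To derive these equations, note that at fixed $\mu$ we have $\partial_\zeta p_Q=-V_\pi$, $\partial_\zeta n_Q=0$ and $\partial_\zeta p_H=-V(\theta_H)$. Differentiating $p_Q=p_H$ gives Eq.~(\ref{muflow}), whose sign follows from Eq.~(\ref{mono}). In each phase $\varepsilon=\mu n-p$ and $\mu\,\partial_\mu n=n/c^2$, so
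\begin{align}
\frac{d\varepsilon_Q}{d\zeta}&=\frac{n_Q}{c_Q^2}\frac{d\mu_c}{d\zeta}+V_\pi,\\
\frac{d(\mu_cn_H)}{d\zeta}&=n_H\Big(1+\frac1{c_H^2}\Big)\frac{d\mu_c}{d\zeta}+\mu_c\,\partial_\zeta n_H .
\end{align}
Subtract $\Gamma$ times the second line from the first. Eliminating $V_\pi$ with Eq.~(\ref{muflow}) and using $n_Q/n_H=\Gamma+y$ gives Eq.~(\ref{flow}).

If the hadrons remain at $\theta_H=0$, as in Ref.~\cite{Lopes}, this reduces to
\begin{equation}
\frac{d\Gamma}{d\zeta}=\frac{V_\pi}{\varepsilon_Q-\varepsilon_H}\,S .
\label{simple}
\end{equation}
A lighter axion moves the star toward stability when $S>0$ and away from it when $S<0$, although the transition comes earlier in both cases. Here $\zeta$ acts exactly as a bag constant, whose effect on Seidov's criterion has been discussed for particular models~\cite{Gholami}.

The sign of $S$ can be fixed without solving the gap equations, because at any fixed $\theta$
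\begin{equation}
c_Q^2\le\frac{1+3v}{3(1+v)},\qquad v=6G_V\Big(\frac{n_B}{\pi}\Big)^{2/3}.
\label{cs}
\end{equation}
To see this, start from an equilibrium state and scale all densities by a common factor. Hold the masses $M_j$ and the angles fixed, and let $\rho_j=F_j(M_j)$ follow. The mass, scalar and 't~Hooft terms of Eq.~(\ref{E}) form a concave function of the $\rho_j$, since $4G_s>4K\max_j\rho_j$ makes the Hessian diagonally dominant. Its gradient is $-M_j$, so it changes by at most $-\sum_jM_j\delta\rho_j$. This cancels the change of the terms $M_j\rho_j$ in Eq.~(\ref{T}).

Up to a constant, $\varepsilon(n_B)$ is therefore bounded above by the energy of free Fermi gases of fixed masses plus $9G_Vn_B^2$, with equality at the starting point. Comparing first and second derivatives there, and using $c^2\le1/3$ for a free gas, we find
\begin{equation}
n_B\varepsilon''\le\tfrac13(\mu-18G_Vn_B)+18G_Vn_B .
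\end{equation}
Thus $c_Q^2\le1/3+12G_Vn_B/\mu$. Also $\mu n_B\ge\sum_jn_jk_j+18G_Vn_B^2$, and convexity gives $\sum_jn_jk_j\ge3n_B(\pi^2n_B)^{1/3}$. These inequalities combine into Eq.~(\ref{cs}).

For $G_V\le0.2G_s$ and $n_Q\le7n_0$ we obtain $c_Q^2<0.40$. Then $S>0$ in the whole region $\Gamma\ge3/2$, provided that $y\ge0.08$ and $c_H^2\ge0.5$. For $G_V\le0.4G_s$ and $n_Q\le8n_0$ we obtain $c_Q^2<0.46$, and the same holds if $y\ge0.08$ and $c_H^2\ge0.6$. Any hadronic EoS meeting these conditions is driven toward stability.

A light axion may also condense in the hadronic phase, a possibility absent from Refs.~\cite{Lopes,Liu25,KM,Liu26}. Assume that this phase chooses between $\theta_H=0$ and $\pi$, and that $r(\mu)=W_H(\pi,\mu)/V_\pi$ is nonincreasing. Both properties hold for a dilute nucleon gas, where $r\simeq1-\sigma_Nn_B/(m_\pi^2f_\pi^2)$ and $\sigma_N$ is the nucleon sigma term~\cite{Kumamoto}. Equations~(\ref{pQ}) and (\ref{pH}) then give
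\begin{equation}
p_Q-p_H=p_Q^0-p_H^0-W(\pi,\mu)+\min(1-\zeta,r)\,V_\pi .
\label{diff}
\end{equation}
As $\zeta$ decreases, Eq.~(\ref{simple}) applies until $1-\zeta=r(\mu_c)$. At that point the hadrons switch to $\theta_H=\pi$. Their density rises by $-r'V_\pi\ge0$, so $\Gamma$ cannot increase. For smaller $\zeta$ the transition stops moving, but Eq.~(\ref{flow}) gives $d\Gamma/d\zeta=V_\pi/(\mu_cn_H)>0$ for either sign of $S$.

Hadronic condensation thus limits the advance of the transition but does not undo the stabilization. Suppose that the core is dense and that $S>0$ whenever $\Gamma\ge3/2$. Then $\Gamma$ crosses $3/2$ at most once in $0\le\zeta\le0.86$. If it does so at $\zeta_s$, a stable hybrid branch is attached to the hadronic one for every $\zeta<\zeta_s$, and for no larger $\zeta$ in this interval.

We can also bound the mass at which this branch starts, if $\theta_H=0$ down to $\zeta_s$. Continue the $\theta=\pi$ core formally up to $\zeta=1$, with the same condition on $S$. There its onset pressure is at least the axion-free value $p_c^0$, because $W>0$. Between $\zeta_s$ and $1$ we have $\Gamma\ge3/2$, so $dp_c/d\zeta=V_\pi/(\Gamma+y-1)<2V_\pi$. Therefore
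\begin{equation}
p_c(\zeta_s)>p_c^0-44\,(1-\zeta_s)\MF .
\end{equation}
At onset the star is an ordinary hadronic star of central pressure $p_c$. The branch that opens at $\zeta_s$ thus lies above $2M_\odot$ whenever the right-hand side exceeds the central pressure of the $2M_\odot$ hadronic star.

The comparison of $\Gamma$ with its axion-free value $\Gamma^0$ also involves the change of core density between $\theta=0$ and $\pi$. Since $-\Omega$ is convex in $\mu$ and $W\ge0$, the density at $\theta=\pi$ obeys
\begin{equation}
n_Q(\mu)\le\frac{p_Q^0(\mu+h)-p_Q^0(\mu)+W(\pi,\mu)}{h}
\end{equation}
for every $h>0$. With Eq.~(\ref{Wpi}), this bounds $n_Q$ in terms of the axion-free EoS.

A simpler, approximate formula follows by expanding in $m$ at fixed $\zeta<1$, away from thresholds of the EoS. By Eq.~(\ref{A}), $W$ is of order $m^2$, while $V_\pi$ is of order $m$. Dropping $W$ and adding the three stages described after Eq.~(\ref{diff}), we find
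\begin{align}
\Gamma^0-\Gamma={}&\frac{\min(1-\zeta,r)\,S\,V_\pi}{\varepsilon_Q-\varepsilon_H}+O(m^2)\nonumber\\
&+\Theta(1-\zeta-r)\,\frac{1-\zeta-r-\Gamma\mu_cr'}{\mu_cn_H}\,V_\pi .
\end{align}
Here $\Theta$ is the step function, and the right-hand side is evaluated at the axion-free transition. At this order every axion with $\zeta<1$ lowers $\Gamma$ when $S>0$ and $r>0$. At the physical quark mass the remainder can matter if $1-\zeta$ is small.

In summary, we have determined when the mechanism of Ref.~\cite{Lopes} operates. It does not operate for the QCD axion, which leaves quark matter at $\theta=0$. A reduction of the squared axion mass by $7\%$ is enough to make the axion condense in a dense core, and a reduction by $14\%$ fixes $\theta=\pi$. These values are well above the range excluded in Ref.~\cite{Kumamoto}. The effect on stability is then given by Eq.~(\ref{flow}), including when the hadronic phase condenses as well.

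These are statements about the mean-field NJL model, not about QCD, and the constants refer to one parameter set with $m_u=m_d$. The proof that $W$ is nondecreasing uses only the invariance of $\mathcal E_0$ under axial rotations of each flavor. It therefore extends to finite temperature, to flavor-dependent vector couplings and to pairing by a $U(3)_L\times U(3)_R$ symmetric interaction. It does not cover flavor-off-diagonal condensates or instanton-induced pairing, and kaon-condensed or color-flavor-locked matter may source even the QCD axion~\cite{Balkin20}. Our stability results concern the branch connected to the hadronic stars. Its length, its maximum mass and the value of $\zeta_s$ require a specific hadronic EoS, and we have not computed them.

\end{document}
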